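\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSigmaL}{\mathrm{P}\Sigma\mathrm{L}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Asymmetric graphs in primitive switching classes:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron and Spiga proved that a non-trivial switching class with primitive
automorphism group contains an asymmetric graph, unless it is one of six classes
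(up to complementation). Their proof uses computer calculations both to bound
the degree of an exception and to find the exceptions.

We give a proof in which two short arguments replace these calculations. One
bounds the order of the group of an exception from below, using the mean and the
mean square of the number of fixed points. The other shows when a switching
creates no new automorphisms.
\end{abstract}

\section{Introduction}

A graph is \emph{asymmetric} if its only automorphism is the identity. We give a
simpler proof of the following theorem of Cameron and Spiga~\cite{cs}.

\begin{theorem}\label{main}
Suppose that the automorphism group $G$ of a switching class $\cS$ on $n$
vertices is primitive and different from $S_n$. Then $\cS$ contains an
asymmetric graph, except for exactly six classes up to isomorphism and
complementation. For these, the pair $(n,G)$ is
\begin{gather*}
(5,D_{10}),\quad (6,\PSL(2,5)),\quad (9,S_3\wr S_2),\\
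(10,\PSigmaL(2,9)),\quad (14,\PSL(2,13)),\quad (16,2^4.\Sp(4,2)).
\end{gather*}
\end{theorem}

The proof in~\cite{cs} runs through the primitive groups twice: once for classes
in which $G$ fixes a graph, which requires a strengthening of a theorem of
Seress, and once for the other classes. Each run ends with computer calculations
in the groups of degree up to about $385$. A further computation then finds the
invariant two-graphs of even degree up to $32$ and searches their switching
classes.

Here a single inequality (Proposition~\ref{bound}) applies whether or not $G$
fixes a graph. Given the standard bounds on fixed points, it requires only the
order of $G$, and occasionally its rank. For most of the classes which survive
it, we write down a switching set. We use no result from~\cite{cs} and make no
computer calculation. Like~\cite{cs}, we do rely on Seress's theorem and on the
published lists of primitive groups, which were obtained with the help of
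computers and of the Classification of Finite Simple Groups.

Sections 2 and 3 state the results that we quote. Section 4 reduces the theorem
to a short list of classes, and Section 5 settles these.

\section{Primitive groups}

Let $G$ act on a set $\Omega$ of size $n$. We write $G_X$ for the setwise
stabiliser of $X\subseteq\Omega$, and $\fix(g)$ for the number of fixed points
of $g$. The \emph{rank} of $G$ is its number of orbits on $\Omega\times\Omega$.
Logarithms are to base $2$.

By counting the subsets fixed by each element, Cameron, Neumann and
Saxl~\cite{cns} showed that all but finitely many primitive groups not
containing $A_n$ have a subset $X$ with $G_X=1$. Seress~\cite{seress} listed the
exceptions. The extra condition $|X|\ne n/2$ is studied in~\cite{cs} and by
Burness and Huang~\cite{bh}. We need only the following part of Seress's
Theorem~2.

\begin{theorem}\label{seress}
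The primitive groups $G$ of odd degree which are not $2$-transitive, and have
$G_X\ne1$ for every subset $X$, are $D_{10}$ of degree $5$ and $S_3\wr S_2$ of
degree $9$.
\end{theorem}

Call a primitive group \emph{large} if $A_m^\ell\le G\le S_m\wr S_\ell$, acting
on $\ell$-tuples of $k$-subsets of an $m$-set, where $m\ge5$, $\ell\ge1$ and
$1\le k<m/2$.

\begin{theorem}\label{groups}
Let $G$ be a primitive group of degree $n$ which is not large.
\begin{enumerate}\itemsep0pt
\item A non-identity element fixes at most $4n/7$ points, and at most $16$
points if $n=36$.
\item If $G$ is not $4$-transitive, then $|G|<n^{1+\lfloor\log n\rfloor}$.
\item If $n$ is even, $n<320$, and $G$ is not $2$-transitive, then either $G$ is
affine of degree $16$, or its degree and rank appear in a row of
Table~\ref{table} and its order is at most the order given there.
\end{enumerate}
\end{theorem}

The bound $4n/7$ is due to Guralnick and Magaard~\cite[Corollary 1]{gm}; both
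assertions of (a) can be read from~\cite[Theorem 4]{bg}. Part (b) is due to
Mar\'oti~\cite[Theorem 1.1]{maroti}. Part (c) is an extract from the lists of
primitive groups~\cite{dm,rd,ru}. The last column of the table is explained in
Section 4.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|r||r|}
\hline
$n$ & rank & largest group & order & $\beta$ exceeds\\
\hline\hline
$28$ & any & $\PSL(2,8)$ & $504$ & $900$\\
$36$ & $3$ & $\PSU(4,2).2$ & $51840$ & $52000$\\
$36$ & $>3$ & $\PSU(3,3)$ & $6048$ & $14000$\\
$40$ & $3$ & $\PSU(4,2).2$ & $51840$ & $58000$\\
$50$ & $3$ & $\PSU(3,5).2$ & $252000$ & $440000$\\
$52$ & any & $\PSL(3,3).2$ & $11232$ & $67000$\\
$56$--$98$, not $64$ & any & $M_{12}$ & $95040$ & $130000$\\
$64$ & $3$ & $\AGL(3,2)\wr S_2$ & $3612672$ & $5900000$\\
$64$ & $>3$ & $2^6.S_7$ & $322560$ & $490000$\\
$100$--$118$ & any & $HS.2$ & $<10^8$ & $10^8$\\
$120$--$142$ & any & $\mathrm{O}^-(8,2)$ & $<10^9$ & $10^9$\\
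$144$--$254$ & any & $M_{12}\wr S_2$ & $<10^{11}$ & $10^{11}$\\
$256$--$318$ & any & $\AGL(4,2)\wr S_2$ & $<10^{12}$ & $10^{18}$\\
\hline
\end{tabular}
\caption{\label{table}Primitive groups of even degree, neither large nor
$2$-transitive}
\end{table}

\section{Switching classes}

For the basic facts in this section, see Seidel~\cite{seidel}. If $\Gamma$ is a
graph on $\Omega$, then $\sigma_X(\Gamma)$ is obtained by reversing adjacency on
the pairs with exactly one point in $X$. We have
$\sigma_X\sigma_Y=\sigma_{X\sd Y}$, and $\sigma_X(\Gamma)=\Gamma$ just when $X$
is $\emptyset$ or $\Omega$. The $2^{n-1}$ graphs $\sigma_X(\Gamma)$ form a
\emph{switching class} $\cS$. For each vertex $v$, exactly one graph
$\Gamma_v\in\cS$ has $v$ isolated; it is obtained by switching at the
neighbourhood of $v$. Modulo $2$, the operation $\sigma_X$ adds $|X|$ to the
valencies outside $X$, and $n-|X|$ to those inside $X$.

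Let $\tau(x,y,z)\in\F_2$ be the parity of the number of edges of $\Gamma$ in the
triple $\{x,y,z\}$. The function $\tau$, the \emph{two-graph} of $\cS$, depends
only on $\cS$ and determines $\cS$. It satisfies the \emph{four-point relation}:
its values on the four triples in a $4$-set have sum zero. Complementing the
graphs replaces $\tau$ by $1+\tau$.

The group $G=\Aut(\cS)$ consists of the permutations preserving $\cS$, or
equivalently $\tau$. It contains every isomorphism between members of $\cS$. So
its orbits on $\cS$ are the isomorphism types, and the stabiliser of $\Gamma$ is
$\Aut(\Gamma)$. If $G\ne S_n$, then $\tau$ is not constant. In that case $G$ is
not transitive on $3$-sets, and if $G$ is $2$-transitive then it fixes no graph
in $\cS$.

We need the following classes with $2$-transitive groups.
\begin{itemize}
\item For a prime power $q\equiv1\pmod4$, the \emph{Paley class} on
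$\F_q\cup\{\infty\}$ contains the graph in which $\infty$ is isolated and
$x\sim y$ when $x-y$ is a non-zero square. Its group is $\PSigmaL(2,q)$. The
stabiliser of $\infty$ consists of the maps $x\mapsto cx^\theta+b$, with $c$ a
non-zero square and $\theta$ a field automorphism. The class of the Petersen
graph, and that of its complement, are isomorphic to the Paley class with $q=9$.
\item Let $Q$ be a hyperbolic quadratic form on $V=\F_2^{2d}$ with polar form
$B$, and join $x$ to $y$ when $B(x,y)=1$. For $d\ge2$ this graph gives the
\emph{symplectic class}, with group $2^{2d}.\Sp(2d,2)$. For $d\ge3$ its induced
subgraphs on $Q^{-1}(0)$ and $Q^{-1}(1)$ give the \emph{orthogonal classes}, of
degrees $2^{2d-1}\pm2^{d-1}$, with group $\Sp(2d,2)$. For the classes on $V$ and
on $Q^{-1}(0)$, the stabiliser of $0$ consists of linear maps.
\end{itemize}

Taylor~\cite{taylor} determined all such classes and their groups;
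see~\cite[Section 2]{bns} for a recent account.

\begin{theorem}\label{taylor}
Suppose that $G=\Aut(\cS)$ is $2$-transitive, $G\ne S_n$, and $n<320$. Then
either $\cS$ is, up to complementation, a Paley, symplectic or orthogonal class,
or $(n,G)$ is $(126,\mathrm{P}\Gamma\mathrm{U}(3,5))$, $(176,HS)$ or
$(276,Co_3)$.
\end{theorem}

\section{Narrowing down the exceptions}

Throughout, $G=\Aut(\cS)$. Our first lemma is used to construct asymmetric
graphs. Its case (a) is familiar, and appears in~\cite{cs}.

\begin{lemma}\label{half}
Let $\Gamma\in\cS$ and $X\subseteq\Omega$. Suppose that no non-empty set $Y$
with $\sigma_Y(\Gamma)\cong\Gamma$ has exactly half of its points in $X$. Then
\[\Aut(\sigma_X(\Gamma))=\Aut(\Gamma)_X.\]
The hypothesis holds in each of the following cases:
\begin{enumerate}\itemsep0pt
\item $G$ fixes $\Gamma$, and $|X|\ne n/2$;
\item $\Gamma$ has an isolated vertex, its other vertices have valency
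$\lambda$, and $2|X|<\min(\lambda,n-\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ fixes $\sigma_X(\Gamma)$, then $\Gamma^g=\sigma_Y(\Gamma)$ with
$Y=X\sd X^g$. Since $|X|=|X^g|$, exactly half of $Y$ lies in $X$. So $Y$ is
empty, and $g$ fixes both $X$ and $\Gamma$. The reverse inclusion is clear.

In (a), the only set $Y$ to consider is $\Omega$. In (b), $\sigma_Y(\Gamma)$ has
an isolated vertex, so $Y$ or its complement is a neighbourhood in $\Gamma$, and
$|Y|\in\{\lambda,n-\lambda,n\}$.
\end{proof}

\begin{lemma}\label{fixed}
Let $H\le G$ have $c$ orbits on $\Omega$. If some orbit has odd length, then $H$
fixes at most $2^{c-1}$ graphs in $\cS$, with equality if $H$ fixes a point. If
$H$ is cyclic, then it fixes at most $2^c$ graphs in $\cS$.
\end{lemma}

\begin{proof}
We may assume that $H$ fixes a graph $\Gamma$; if $H$ fixes a point $v$, then
$\Gamma_v$ is one. Now $H$ fixes $\sigma_X(\Gamma)$ if and only if each of its
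elements maps $X$ to itself or to its complement. The latter is impossible if
there is an orbit of odd length. There are $2^c$ sets fixed by $H$, and a
permutation with $c$ cycles maps at most $2^c$ sets to their complements.
Finally, each graph arises from two sets $X$.
\end{proof}

We combine the counting method of~\cite{cns} with the first two moments of
$\fix(g)$. These moments were used by Cameron and Cohen~\cite{cc} to count
derangements.

\begin{prop}\label{bound}
Suppose that $G$ is transitive of rank $r$, and that $\fix(g)\le f$ for all
$g\ne1$, where $f\ge16$ is real. If $\cS$ contains no asymmetric graph, then
\[|G|\ge\beta:=\frac{2^{n/2}}{2+2^{f/2}\min(1/f,\;r/f^2)}.\]
In particular, $|G|>8\cdot2^{(n-f)/2}$.
\end{prop}

\begin{proof}
An element $g\ne1$ with $x$ fixed points has at most $(n+x)/2$ cycles. By
Lemma~\ref{fixed}, the proportion of $\cS$ that it fixes is at most
$2^{-n/2}\max(2,2^{x/2})$.

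Let $t\in\{1,2\}$. The function $2^{x/2}/x^t$ is log-convex, at most $1$ at
$x=2$, and at least $1$ at $x=f$. So its maximum on $[2,f]$ is at $f$, and
\[\max(2,2^{x/2})\le2+2^{f/2}(x/f)^t\qquad(0\le x\le f).\]
Every graph in $\cS$ is fixed by some $g\ne1$. Hence
\[2^{n/2}\le2|G|+\frac{2^{f/2}}{f^t}\sum_{g\in G}\fix(g)^t.\]
By the orbit-counting lemma, the sum is $|G|$ for $t=1$ and $r|G|$ for $t=2$.
The last assertion follows since $2^{1-f/2}+1/f<1/8$.
\end{proof}

For $j\ge7$, let $T_j$ be the tree obtained from a path on $j-1$ vertices by
attaching a leaf to its third vertex. Its three branches have different lengths,
so it is asymmetric.

\begin{proof}[Proof of Theorem~\ref{main}: the reduction]
Assume that $G$ is primitive, that $G\ne S_n$, and that $\cS$ contains no
asymmetric graph.

\paragraph{Case 1: $n$ is odd.}
Every switching is $\sigma_X$ for a unique $X$ of even size, and it changes the
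parity of the valency exactly on $X$. So, as is well known, $\cS$ contains a
unique graph $\Gamma$ with all valencies even, and $G=\Aut(\Gamma)$. Thus $G$ is
not $2$-transitive, and $\Aut(\sigma_X(\Gamma))=G_X$ for all $X$, by
Lemma~\ref{half}(a). By Theorem~\ref{seress}, $G$ is $D_{10}$ or $S_3\wr S_2$.
These groups have rank $3$, so $\Gamma$ or its complement is the pentagon or the
$3\times3$ grid. Conversely, these two graphs have even valency, and the same
argument shows that their classes are exceptions.

\medskip

From now on, $n$ is even.

\paragraph{Case 2: $G$ is large, with $k\ell\le2$.}
As $G$ does not contain $A_n$, we have $k\ell=2$. So $\Omega$ is the edge set of
a graph $K$, and $G\le\Aut(K)$, where $K=K_m$ with $m=5$ or $m\ge8$, or
$K=K_{m,m}$ with $m\ge6$. Let $L$ be the line graph of $K$. As in~\cite{cs}, we
find $\tau$ from the four-point relation.

Suppose that $K\ne K_5$. Two triples of edges forming isomorphic subgraphs lie
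in the same $G$-orbit. (For $K_{m,m}$, primitivity provides an element
interchanging the two sides.) Apply the four-point relation to a connected
triple of edges together with an edge disjoint from all three. If the triple is
a path, we find that $\tau$ agrees on paths and matchings. If it is a star or a
triangle, we find that $\tau$ takes the same value on it as on a triple with
just one adjacent pair. So $\tau$ depends only on the parity of the number of
adjacent pairs. After complementing if necessary, $L\in\cS$.

Let $X$ be the edge set of a copy of $T_m$ in $K_m$, or of $T_{2m-1}$ in
$K_{m,m}$. Then $G_X=1$ and $|X|<n/2$. By Lemma~\ref{half}(a), $\sigma_X(L)$ is
asymmetric, a contradiction.

Suppose that $K=K_5$ and $G=S_5$. There are no matchings of size $3$, the
relation for triangles is as before, and a triangle with a pendant edge shows
that $\tau$ agrees on stars and triangles. Again $L$ or its complement, the
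Petersen graph, lies in $\cS$. But then $G=\PSigmaL(2,9)$, a contradiction. So
only $G=A_5$, with $n=10$, remains.

\paragraph{Case 3: $G$ is large, with $k\ell\ge3$.}
Put $d=\binom mk$ and $s=\binom{m-2}{k-1}d^{\ell-1}$. We claim that every
$g\ne1$ moves at least $2s$ points. A permutation with $a\mapsto b\mapsto c$ and
$a\ne b$ moves the $k$-sets containing $a$ but not $b$, and those containing $b$
but not $c$. This proves the claim for $g\in S_m^\ell$. Any other element fixes
at most $d^{\ell-1}$ points, and $d-1\ge2\binom{m-2}{k-1}$.

If $\ell=1$, then $k\ge3$, and $m\ge8$ since $n$ is even. In all cases, then,
$f=n-2s\ge\binom{m-2}kd^{\ell-1}\ge16$. Proposition~\ref{bound} gives
\[(m!)^\ell\,\ell!>2^{s+3}.\]
This is false for $\ell=1$, since $s\ge\binom{m-2}2$ and, by induction,
$m!<2^{\binom{m-2}2+3}$ for $m\ge8$. For $\ell=2$ (so $k\ge2$) and for $\ell=3$
we have $s\ge m^2$, and so
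\[(m!)^\ell\,\ell!\le6(m!)^3<2^{m^2}\le2^s.\]
Each further increase of $\ell$ by one at most squares $(m!)^\ell\ell!$, and
multiplies $s$ by $d\ge5$. So this case does not occur.

\paragraph{Case 4: $G$ is not large.}
For $n\ge28$, Theorem~\ref{groups}(a) allows us to apply
Proposition~\ref{bound} with $f=4n/7$. This gives $|G|\ge\beta$, where
\begin{equation}\label{beta}
\frac1\beta=2^{1-n/2}+2^{-3n/14}\min\left(\frac7{4n},\frac{49r}{16n^2}\right).
\end{equation}
For fixed $r$, the number $\beta$ increases with $n$. When $n=36$ we use $f=16$
instead, so that $\beta=2^{18}/(2+\min(16,r))$.

If $n\ge320$, then $\beta>n2^{3n/14-1}$, and Theorem~\ref{groups}(b) gives
\[1+\lfloor\log n\rfloor\log n>3n/14.\]
This is impossible, because $1+8\log n<3n/14$ for $n\ge320$, and
$1+(\log n)^2<3n/14$ for $n\ge512$. (Each inequality holds at the first value of
$n$, and its right side grows faster.) So $n<320$.

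The last column of Table~\ref{table} is a lower bound for $\beta$ at the least
degree in the row. It uses the term $r/f^2$ in the rows of rank $3$, and the
term $1/f$ in the others. Thus, if $G$ is not $2$-transitive, it is affine of
degree $16$.

If $G$ is $2$-transitive and $\cS$ is not a Paley class, then
Theorem~\ref{taylor} gives
$n\in\{16,28,36,64,120,126,136,176,256,276\}$. Take $r=2$ in~\eqref{beta}. For
$120\le n\le176$ we have $|G|\le|\Sp(8,2)|<10^{11}<\beta$, and for $n\ge256$ we
have $|G|<10^{14}<\beta$. So $n\le64$.

\medskip

We have shown that an exception of even degree is, up to complementation, among
the following:
\begin{itemize}\itemsep0pt
\item a class with $n=10$ and $G=A_5$;
\item a class with $n=16$ and $G$ affine;
\item a Paley class with $q<320$;
\item an orthogonal or symplectic class of degree $28$, $36$ or $64$.\qedhere
\end{itemize}
\end{proof}

\section{Classes of small degree}

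We first cut this list down to four classes, and then show that those four are
exceptions.

\paragraph{Degree $10$, with $G=A_5$.}
The subgroups of orders $2$, $3$ and $5$ number $15$, $10$ and $6$, and have
$6$, $4$ and $2$ orbits respectively, including one of odd length. By
Lemma~\ref{fixed}, there are at most $15\cdot32+10\cdot8+6\cdot2=572$ pairs
consisting of a graph in $\cS$ and a subgroup of prime order fixing it.

No graph in $\cS$ is fixed by $G$, since every $G$-invariant graph admits $S_5$.
The ten point stabilisers are maximal subgroups $S_3$ with three orbits, so they
fix four graphs each, and these $40$ graphs are distinct. Each occurs in four
pairs. So at most $572-3\cdot40=452$ of the $512$ graphs have a non-trivial
automorphism.

\paragraph{Degree $16$, with $G$ affine.}
We show that $\cS$ is the symplectic class or its complement. Write
$G=V\rtimes H$, with $H$ irreducible on $V=\F_2^4$. Extend $\tau$ by zero to
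triples with a repeated point, and put $c(x,y)=\tau(0,x,x+y)$. Since $\tau$ is
translation-invariant, the four-point relation for $0$, $x$, $x+y$, $x+y+z$ says
that $c$ is a $2$-cocycle. The corresponding extension of $V$ by $\F_2$ has
exponent $2$, because $c(x,x)=0$, and so it splits. That is,
\[c(x,y)=\phi(x)+\phi(y)+\phi(x+y)\]
for a function $\phi:V\to\F_2$ with $\phi(0)=0$, unique up to adding a linear
form.

Complementation changes $\phi$ at the $15$ non-zero vectors, so we may assume
that $\sum_x\phi(x)=0$. Then $\phi$, as a multilinear polynomial, has degree at
most $3$, and the coefficients of its four cubic terms are the coordinates of
$u=\sum_x\phi(x)x$. Adding a linear form to $\phi$ does not change $u$. So $H$
fixes $u$, and $u=0$. Hence $c$ is an alternating bilinear form. It is non-zero
and $H$-invariant, and therefore non-degenerate. Finally,
\[\tau(x,y,z)=c(x+y,y+z)=c(x,y)+c(y,z)+c(z,x),\]
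which is the two-graph of the symplectic class.

\paragraph{Paley classes with $17\le q<320$.}
Here $\lambda=(q-1)/2\ge8$. By Lemma~\ref{half}(b), it suffices to find a
$3$-subset $X$ of $\F_q$ with trivial stabiliser in $\Aut(\Gamma_\infty)$.

There are $(q-1)/4$ non-zero squares $a$ for which $a-1$ is a non-square. For
any of them, $X=\{0,1,a\}$ induces a path with midpoint $0$. So an element
stabilising $X$ has the form $x\mapsto cx^\theta$, where either $c=1$ and
$a^\theta=a$, or $c=a$ and $a^\theta=a^{-1}$. If $a$ lies in no proper subfield,
the first case gives the identity and the second gives $\theta^2=1$. Thus we
need only avoid proper subfields, the value $a=-1$, and, when $q$ is a square,
the solutions of $a^{\sqrt q+1}=1$.

If $q$ is prime or $q=125$, this excludes at most one or five values
respectively. Otherwise $q\in\{25,49,81,121,169,289\}$. Then every proper
subfield lies in $\F_{\sqrt q}$, which consists of squares and so contains no
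candidate for $a$. At most $\sqrt q-1<(q-1)/4$ candidates are excluded. In every
case a suitable $a$ exists.

\paragraph{Degrees $36$ and $64$.}
Use the hyperbolic form
\[Q=x_2(x_1+x_3+x_6)+x_4(x_3+x_5)+x_3x_6.\]
The standard basis $X$ lies in $Q^{-1}(0)$. It induces in $\Gamma_0$ the graph
with edges $12$, $23$, $34$, $45$, $26$, $36$, which is asymmetric. Since
$\Aut(\Gamma_0)$ acts linearly, $\Aut(\Gamma_0)_X=1$. The non-zero vertices of
$\Gamma_0$ have valency $16$ if $n=36$, and $32$ if $n=64$. So
$\sigma_X(\Gamma_0)$ is asymmetric, by Lemma~\ref{half}(b).

\paragraph{Degree $28$.}
Take $V$ to be the even subsets of an $8$-set, modulo complementation, with
$Q(x)=|x|/2\bmod2$. The graph on $Q^{-1}(1)$ is then the line graph $L$ of
$K_8$. For each of the $35$ partitions of the $8$-set into two $4$-sets, let $Y$
be the set of $12$ edges inside the parts. Replacing each edge in $Y$ by the
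opposite edge in its part gives an isomorphism from $L$ to $\sigma_Y(L)$ (a
classical \emph{bifid} map). Since $|G|=36\cdot8!$, these $35$ graphs and $L$
make up the whole orbit of $L$.

Let $X$ be the edge set of a copy of $T_7$ in $K_8$. It has six edges, so it
cannot contain half of a set of size $16$ or $28$. Nor is it contained in one of
the sets $Y$, since $T_7$ is connected. By Lemma~\ref{half},
$\Aut(\sigma_X(L))=(S_8)_X=1$.

\bigskip

This leaves the Paley classes of degrees $6$, $10$ and $14$, and the symplectic
class of degree $16$. An asymmetric graph has $|G|$ images under $G$. For $n=6$
and $n=10$ there is no room for these, since $60>2^5$ and $720>2^9$. The other
two classes need a closer count.

\paragraph{The exception of degree $14$.}
Here $G=\PSL(2,13)$ has order $1092=4\cdot273$, and maximal subgroups $13{:}6$,
$D_{14}$, $D_{12}$ and $A_4$ (see~\cite{atlas}). No graph in $\cS$ has a group
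of order divisible by $4$. For its orbit would have odd length, and the sum
modulo $2$ of the graphs in this orbit would be a $G$-invariant graph with
two-graph $\tau$. (This averaging argument is standard; compare~\cite{coho}.)

So a graph admitting more than one involution has group $S_3$ (with three
involutions), $D_{14}$ (with seven), or $D_{26}$ or $13{:}6$ (with thirteen).
There are $182$ subgroups $S_3$. Elements of order $2$ or $3$ fix two points, so
each $S_3$ has $(14+5\cdot2)/6=4$ orbits, and an orbit containing a fixed point
of an involution has odd length. There are $78$ subgroups of order $7$ and $14$
of order $13$, each with two orbits, both of odd length. Each of the $91$
involutions has eight cycles. By Lemma~\ref{fixed}, the number of graphs
admitting an involution is at least
\[91\cdot2^7-2\cdot182\cdot2^3-6\cdot78\cdot2-12\cdot14\cdot2=7464.\]
At most $2^{13}-7464=728<|G|$ graphs remain, so none is asymmetric.

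\paragraph{The exception of degree $16$.}
Here $|G|=11520$. Take $Q$ to be the sum of two anisotropic forms on
$\F_2^2\oplus\F_2^2$. Switching $\Gamma_0$ at $Q^{-1}(1)$ gives the graph with
$x\sim y$ when $Q(x+y)=1$, which is the $4\times4$ grid $L$.

Regard a subset $X$ as a $4\times4$ zero-one matrix. If $\sigma_X(L)$ is
asymmetric, then the rows of $X$ are distinct. The numbers of such matrices with
$|X|$ even and with $|X|$ odd are, respectively,
\[4!\left(2\binom84+\binom82^2\right)=22176
\qquad\text{and}\qquad 4!\cdot2\cdot8\binom83=21504.\]
All valencies in $\sigma_X(L)$ have the parity of $|X|$, so this parity is
constant on $G$-orbits. Each graph arises from two sets $X$. So an orbit of
asymmetric graphs would have at most $11088<|G|$ members, which is impossible.

This completes the proof of Theorem~\ref{main}.\qed

\end{document}
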